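\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title[Non-vanishing of $\mathrm{GL}_4$ twists]{A short proof of the non-vanishing of twists of $\mathrm{GL}_4(\mathbb{A}_{\mathbb{Q}})$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radziwi\l\l\ and Yang proved that every unitary cuspidal automorphic representation of $\mathrm{GL}_4(\mathbb{A}_{\mathbb{Q}})$ has infinitely many Dirichlet twists with non-zero central value, of either parity and with conductor coprime to a given integer. We give a short proof. Its main ingredient is a large sieve inequality that needs Deligne's bound at only one prime factor of the modulus. This allows us to average over a dense set of moduli, for which the remaining estimates are classical. The proof yields $Q^2(\log Q)^{-1-o(1)}$ non-vanishing twists with conductor in $[Q,2Q)$.
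\end{abstract}
\maketitle

Our aim is to give a simpler proof of the following theorem of Radziwi\l\l\ and Yang \cite[Theorem 1]{RY}.

\begin{theorem}\label{thm:nonvanishing}
Fix an integer $f\geq 1$, a sign $\eta=\pm1$ and a unitary cuspidal automorphic representation $\pi$ of $\mathrm{GL}_4(\mathbb{A}_{\mathbb{Q}})$. Then
$$
L(\tfrac12,\pi\otimes\chi)\neq 0
$$
for infinitely many primitive Dirichlet characters $\chi$ with $\chi(-1)=\eta$ and with conductor coprime to $f$.
\end{theorem}

For $\mathrm{GL}_2$, results of this kind go back to Shimura \cite{Shi77} and Rohrlich \cite{Roh89}. Barthel and Ramakrishnan \cite{BR94} treated $\mathrm{GL}_n$ near the edge of the critical strip. Luo \cite{Luo05} used factorable moduli to reach the central point for $\mathrm{GL}_3$, and all real points except the central one for $\mathrm{GL}_4$. Li, Li and Lin \cite{LLL} recently obtained a power saving in a mixed moment of $\mathrm{GL}_3$ and $\mathrm{GL}_1$ $L$-functions, by a method that relies on the $\mathrm{GL}_1$ factor. For cuspidal $\pi$ the only proof that we know of is the one in \cite{RY}.

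We keep the plan of that proof. One computes a first moment using a slightly unbalanced approximate functional equation. The moduli have two prime factors of logarithmic size, so that Luo's idea can be applied to the dual sum at two scales. In the first sum, integers with no prime factor in a suitable interval are shown to be rare, and the others form bilinear sums.

Much of the difficulty in \cite{RY} comes from applying Deligne's bound at every prime dividing the modulus $q$, at a cost of $C^{\omega(q)}$. To limit this cost the moduli are taken to have at most about $\delta\log\log Q$ prime factors, with $\delta$ small. Their density is then not much larger than $1/\log Q$, and the powers of $\log Q$ have to be balanced very finely. We make three changes.

\begin{enumerate}
\item We recast Luo's argument as a large sieve inequality (Lemma \ref{le:largesieve}). Deligne's bound is used at one prime and the rest of the modulus is handled by counting fractions. There is no loss of $C^{\omega(q)}$, and the cofactor of the two small primes is essentially unrestricted.
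\item The moduli now have density $(\log Q)^{-o(1)}$, so the ordinary large sieve suffices for the rare integers. The Selberg--Delange method, Shiu's theorem and the count of divisors with few prime factors are no longer needed.
\item Since the cofactor runs over arithmetic progressions, Weil's bound replaces the bilinear estimate of Duke, Friedlander and Iwaniec \cite{DFI97}. We also compute the zero frequency in terms of primitive characters, which removes the need for a Siegel--Walfisz theorem for $\pi$.
\end{enumerate}
The exterior square lift, which is used in \cite{RY} to control prime powers, is not needed either.

\subsection{Applications}
Theorem \ref{thm:nonvanishing} verifies non-vanishing hypotheses made in the construction of $p$-adic $L$-functions for $\mathrm{GSp}_4$ \cite{LPSZ} and in work on the Birch--Swinnerton-Dyer conjecture for abelian surfaces \cite{LZ21}. These and other consequences are explained in \cite{RY}.

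\subsection{Quantitative non-vanishing}
Let $N_\pi$ be the conductor of $\pi$, and write $a\sim A$ for $A\le a<2A$. For large $Q$ put
$$
\LL:=\log Q,\qquad P_1:=\LL^{1/2},\qquad P_2:=\LL^{5}.
$$
Let $g_i(n)$ be the number of primes $p\sim P_i$ with $p\mid n$ and $p^2\nmid n$. Set $g(q):=g_1(q)g_2(q)$ if $q\sim Q$ and $(q,2fN_\pi)=1$, and $g(q):=0$ otherwise. Our average is
$$
\langle F(\chi)\rangle:=\sum_{q}\frac{g(q)}{\varphi(q)}\sums_{\chi \bmod q}F(\chi),
$$
where the star restricts the sum to primitive characters.

\begin{theorem}\label{thm:main}
Let $\pi,f,\eta$ be as in Theorem \ref{thm:nonvanishing}. As $Q\to\infty$ we have $\langle 1\rangle=Q\LL^{o(1)}$ and
$$
\big\langle \mathbf{1}_{\chi(-1)=\eta}\,L(\tfrac12,\pi\otimes\chi)\big\rangle=\tfrac12\langle 1\rangle+O\big(Q\LL^{-1/8+o(1)}\big).
$$
\end{theorem}

The right-hand side is non-zero for all large $Q$, so Theorem \ref{thm:nonvanishing} follows. Theorem \ref{thm:main} takes the place of the mean value in \cite[Theorem 2]{RY}, which is over a different set of moduli and which we do not reprove. It also improves the count $Q^2/\log^4Q$ of non-vanishing twists recorded there.

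\begin{corollary}\label{cor:count}
As $Q\to\infty$, at least $Q^2(\log Q)^{-1-o(1)}$ of the characters in Theorem \ref{thm:nonvanishing} have conductor in $[Q,2Q)$.
\end{corollary}

\subsection{Notation}
Implied constants and the rate of decay in $o(1)$ may depend on $\pi$ and $f$, and $Q$ is always large in terms of these. We write $e(x)=e^{2\pi i x}$, $d_2$ for the divisor function, $\tau(\chi)$ for the Gauss sum, and $\|\cdot\|$ for the $\ell^2$ norm. We put
$$
w(n):=\langle\chi(n)\rangle\qquad(n\in\mathbb{Z}),
$$
which is real. We fix a smooth function $W$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. We also fix $V(x):=2(\sin x/x)^2$. Then $0\le V(x)\ll(1+x^2)^{-1}$, we have $V\geq1$ on $[-1,1]$, and $\widehat V(\xi)=\int V(x)e(-x\xi)\,dx$ is an even, continuous, piecewise linear function supported in $(-1,1)$.

\section{Organization of the paper and deduction of Theorem \ref{thm:main}}

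We first list the standard facts about $\pi$ that will be used. Write
$$
L(s,\pi)=\sum_{n\ge1}\frac{\lambda_\pi(n)}{n^s}=\prod_p\prod_{j=1}^4\Big(1-\frac{\alpha_\pi(p,j)}{p^{s}}\Big)^{-1},\qquad a_\pi(p^k):=\sum_{j=1}^4\alpha_\pi(p,j)^k .
$$
By \cite{LRS,MS04},
\begin{equation}\label{eq:LRS}
|\alpha_\pi(p,j)|\le p^{1/2-1/17}.
\end{equation}
Rankin--Selberg theory gives
\begin{equation}\label{eq:RS}
\sum_{n\le x}|\lambda_\pi(n)|^2\ll x,\qquad \sum_{n\le x}\Lambda(n)|a_\pi(n)|^2\ll x.
\end{equation}
The second bound is a weak form of the prime number theorem for $L(s,\pi\times\tilde\pi)$; see \cite{LWY}.

Let $\chi$ be primitive modulo $q$, with $(q,N_\pi)=1$ and $\chi(-1)=\eta$. Then $L(s,\pi\otimes\chi)=\sum\lambda_\pi(n)\chi(n)n^{-s}$ is entire, grows polynomially in vertical strips, and satisfies
\begin{equation}\label{eq:FE}
L(\tfrac12-s,\pi\otimes\chi)=\varepsilon(\chi)\,q^{4s}\gamma(s)\,L(\tfrac12+s,\tilde\pi\otimes\overline\chi),\qquad
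\varepsilon(\chi)=c_q\,\chi(N_\pi)\frac{\tau(\chi)^4}{q^2};
\end{equation}
see \cite{BR94,Luo05}. Here $\lambda_{\tilde\pi}=\overline{\lambda_\pi}$, the number $c_q$ has modulus one and depends only on $\pi,\eta,q$, and
$$
\gamma(s)=N_\pi^s\prod_{j=1}^4\frac{\Gamma_{\mathbb R}(\frac12+s+\overline{\mu_j})}{\Gamma_{\mathbb R}(\frac12-s+\mu_j)},
$$
where the $\mu_j$ depend only on $\pi,\eta$ and satisfy $\Re\mu_j>-\frac12$. The sign $\eta$ is fixed from now on. For characters of the opposite parity we define $\varepsilon(\chi)$ by the formula in \eqref{eq:FE}, with the same $c_q$.

We will also use the large sieve \cite[Theorem 7.13]{IK04},
\begin{equation}\label{eq:LS}
\sum_{q\le 2Q}\frac{q}{\varphi(q)}\sums_{\chi\bmod q}\Big|\sum_{|n|\le X}\alpha(n)\chi(n)\Big|^2\ll (X+Q^2)\|\alpha\|^2 .
\end{equation}

Three Propositions enter the proof of Theorem \ref{thm:main}. The first handles the dual sum.

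\begin{proposition}\label{prop:dual}
Let $i\in\{1,2\}$ and $X\geq 1$. For any complex numbers $\alpha(m)$, and any $\xi_q$ with $|\xi_q|\le1$ depending only on the conductor $q$ of $\chi$,
$$
\Big\langle \xi_q\,\varepsilon(\chi)\sum_{|m|\le X}\alpha(m)\overline\chi(m)\Big\rangle\ll\big(\sqrt{XP_i}+QP_i^{-1/4}\big)\|\alpha\| .
$$
\end{proposition}

The second handles the first sum, at a length slightly larger than $Q^2$.

\begin{proposition}\label{prop:first}
Let $N=Q^2\LL^{3/4}$. For either choice of sign,
$$
\sum_{n\geq2}\frac{\lambda_\pi(n)}{\sqrt n}W\Big(\frac nN\Big)w(\pm n)\ll Q\LL^{-1/8+o(1)}.
$$
\end{proposition}

The third collects elementary properties of the weights.

\begin{proposition}\label{prop:weights}
The following estimates hold.
\begin{enumerate}
\item[(i)] For $x,k\geq1$ we have $\sum_{n\le x}g_i(n)^k\ll_k x$ and $\sum_q g(q)^k\ll_k Q$.
\item[(ii)] We have $w(1)=\langle1\rangle=Q\LL^{o(1)}$.
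\item[(iii)] For $n\neq1$ we have $w(n)\ll\LL^2d_2(|n-1|)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
The Mellin transform $\widetilde W(s)=-s^{-1}\int_0^\infty W'(x)x^s\,dx$ decays rapidly in vertical strips. Its only pole is at $s=0$ and has residue $1$. Move the integral of $L(\frac12+s,\pi\otimes\chi)\widetilde W(s)N^s$ from $\Re s=2$ to $\Re s=-2$ and apply \eqref{eq:FE}. For $\chi(-1)=\eta$ and any $N\geq1$ this gives
\begin{equation}\label{eq:AFE}
\begin{split}
L(\tfrac12,\pi\otimes\chi)={}&\sum_{n\ge1}\frac{\lambda_\pi(n)\chi(n)}{\sqrt n}W\Big(\frac nN\Big)\\
&+\frac{\varepsilon(\chi)}{2\pi i}\int_{(2)}G(s)\Big(\frac{q^4}{N}\Big)^s\sum_{m\ge1}\frac{\overline{\lambda_\pi(m)\chi(m)}}{m^{1/2+s}}\,ds,
\end{split}
\end{equation}
where $G(s):=-\widetilde W(-s)\gamma(s)$. The function $sG(s)$ is holomorphic and rapidly decaying in $0\le\Re s\le2$. In particular $\int_{(1/\LL)}|G(s)||ds|\ll\log\LL$.

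Take $N=Q^2\LL^{3/4}$ and put $M:=Q^4/N=Q^2\LL^{-3/4}$. Multiply \eqref{eq:AFE} by $\frac12(1+\eta\chi(-1))$ and average. By Propositions \ref{prop:first} and \ref{prop:weights}(iii), the first sum contributes
$$
\frac12\sum_{n\ge1}\frac{\lambda_\pi(n)}{\sqrt n}W\Big(\frac nN\Big)\big(w(n)+\eta w(-n)\big)=\tfrac12\langle1\rangle+O\big(Q\LL^{-1/8+o(1)}\big).
$$

Split the dual sum into blocks $m\sim X$, with $X$ a power of two. In each block move the contour to $\Re s=\sigma$, where $\sigma=1/\LL$ if $X\le M$ and $\sigma=2$ if $X>M$. We apply Proposition \ref{prop:dual} with $\xi_q=(q/2Q)^{4s}$, absorbing the factor $\chi(-1)$ by allowing negative $m$. By \eqref{eq:RS} the coefficients have norm $\ll X^{-\sigma}$. Hence, for either value of $i$, the block contributes
$$
\ll (\log\LL)\,(M/X)^{\sigma}\big(\sqrt{XP_i}+QP_i^{-1/4}\big).
$$
For the $O(\LL)$ blocks with $X\le Q^2\LL^{-6}$ we choose $i=2$. Their total is $\ll Q\LL^{-1/4+o(1)}$. For the other blocks we choose $i=1$. Only $O(\log\LL)$ of these have $X\le M$, and for $X>M$ the bound decays geometrically. Their total is therefore
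$$
\ll\LL^{o(1)}\big(\sqrt{MP_1}+QP_1^{-1/4}\big)\ll Q\LL^{-1/8+o(1)}.
$$
Together with Proposition \ref{prop:weights}(ii) this proves the theorem.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{cor:count}]
Let $\mathcal Z$ be the set of primitive $\chi$ with $\chi(-1)=\eta$, $g(q)\neq0$ and $L(\frac12,\pi\otimes\chi)\ne0$. Use \eqref{eq:AFE} with $N=Q^2$, placing all the terms $m<Q^2$ on the line $\Re s=1/\LL$ and the remaining dyadic blocks on $\Re s=2$. Then \eqref{eq:LS}, \eqref{eq:RS} and Minkowski's inequality give
$$
\sum_{\chi\in\mathcal Z}|L(\tfrac12,\pi\otimes\chi)|^2\ll Q^2\LL^{1+o(1)}.
$$
Since $\varphi(q)=Q\LL^{o(1)}$ for $q\sim Q$, Theorem \ref{thm:main}, H\"older's inequality and Proposition \ref{prop:weights}(i) show that for fixed $k>2$,
$$
Q^2\LL^{-o(1)}\ll\sum_{\chi\in\mathcal Z}g(q)|L(\tfrac12,\pi\otimes\chi)|\ll_k Q^{2/k}\cdot Q\LL^{1/2+o(1)}\cdot|\mathcal Z|^{1/2-1/k}.
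$$
As $k$ can be taken arbitrarily large, the corollary follows.
\end{proof}

\section{Complete character sums and a large sieve inequality}

Averaging the root number over the characters modulo a prime $p$ produces the function
$$
K_p(x):=\frac{\sqrt p}{p-1}\sums_{\psi\bmod p}\frac{\tau(\psi)^4}{p^2}\,\overline\psi(x).
$$

\begin{lemma}\label{le:complete}
If $p\nmid uu'$, then
$$
\frac1p\sum_{x\bmod p}K_p(ux)\overline{K_p(u'x)}\,e\Big(-\frac{hx}p\Big)\ll\begin{cases}1&\text{if }p\mid h,\\ p^{-1/2}&\text{if }p\nmid h.\end{cases}
$$
\end{lemma}

\begin{proof}
We have $K_p(0)=0$. For $p\nmid x$, opening the Gauss sums gives
$$
K_p(x)=\Kl_4(x;p)-\frac{p^{-3/2}}{p-1},\qquad \Kl_4(x;p):=p^{-3/2}\sum_{x_1x_2x_3x_4\equiv x\ (p)}e\Big(\frac{x_1+\dots+x_4}{p}\Big).
$$
The sum $\Kl_4$ is real, and $|\Kl_4(x;p)|\le4$ by Deligne's bound. This settles the first case. The second follows from the estimate
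$$
\sum_{x\in\mathbb F_p^\times}\Kl_4(ux;p)\Kl_4(u'x;p)\,e(-hx/p)\ll\sqrt p\qquad(p\nmid huu'),
$$
which holds with an absolute constant by \cite[Corollary 1.6 and \S3]{FKM}.
\end{proof}

The next Lemma is the key to the simplification. Its proof follows the classical duality proof of the large sieve. The moduli $r$ may have any number of prime factors and need not be squarefree.

\begin{lemma}\label{le:largesieve}
Let $p$ be a prime and let $R,X\geq1$. For each $r$ let $u_r$ be an integer coprime to $p$. Then, for any complex numbers $\alpha(m)$,
$$
\sum_{\substack{r\sim R\\ p\nmid r}}\frac{r}{\varphi(r)}\sums_{\nu\bmod r}\Big|\sum_{|m|\le X}\alpha(m)K_p(u_rm)\overline\nu(m)\Big|^2\ll\big(X+R^2\sqrt p\big)\|\alpha\|^2 .
$$
\end{lemma}

\begin{proof}
Let $b/r$ run over the reduced fractions in $(0,1]$ with $r\sim R$ and $p\nmid r$, and put $\phi_{b/r}(m):=K_p(u_rm)e(bm/r)$. Expand $\overline\nu$ in additive characters by means of Gauss sums, and then extend the sum to all characters modulo $r$. As in the proof of \eqref{eq:LS}, this bounds the left-hand side by
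$$
\sum_{b/r}\Big|\sum_{|m|\le X}\alpha(m)\phi_{b/r}(m)\Big|^2 .
$$
By duality it is enough to prove that, for any complex numbers $x_{b/r}$,
$$
\sum_{m\in\mathbb Z} V\Big(\frac mX\Big)\Big|\sum_{b/r}x_{b/r}\phi_{b/r}(m)\Big|^2\ll\big(X+R^2\sqrt p\big)\|x\|^2 .
$$
Expanding the square and using $2|xx'|\le|x|^2+|x'|^2$, we reduce this to showing that for each fixed $b/r$,
\begin{equation}\label{eq:row}
\sum_{b'/r'}\Big|\sum_{m\in\mathbb Z} V\Big(\frac mX\Big)\phi_{b/r}(m)\overline{\phi_{b'/r'}(m)}\Big|\ll X+R^2\sqrt p .
\end{equation}
By Poisson summation the inner sum equals
$$
X\sum_{h\in\mathbb Z}\kappa_{r,r'}(h)\,\widehat V\Big(X\Big(\frac br-\frac{b'}{r'}+\frac hp\Big)\Big),
$$
where $\kappa_{r,r'}(h)$ is the expression in Lemma \ref{le:complete} with $u=u_r$ and $u'=u_{r'}$. A triple $(r',b',h)$ can contribute only if the integer
$$
j:=prr'\Big(\frac br-\frac{b'}{r'}+\frac hp\Big)=pbr'+r(hr'-pb')
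$$
satisfies $|j|<4pR^2/X$.

We claim that $j$ determines the triple. Since $(pb,r)=1$, it determines $r'$ modulo $r$, and hence $r'$ itself, because $r'\sim R$ and $r\geq R$. It then determines $hr'-pb'$. Since $p\nmid r'$, this fixes $b'\in[1,r']$ and finally $h$.

Moreover $p\mid j$ if and only if $p\mid h$. Thus there are $\ll1+R^2/X$ contributing triples with $p\mid h$. Those with $p\nmid h$ have $j\neq0$, so there are $\ll pR^2/X$ of them. By Lemma \ref{le:complete} the left-hand side of \eqref{eq:row} is
\[
\ll X\Big(1+\frac{R^2}X+\frac1{\sqrt p}\cdot\frac{pR^2}X\Big)\ll X+R^2\sqrt p .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:dual}}

Open $g_i(q)$ as a sum over primes $p\sim P_i$. Write $q=pr$, so that $p\nmid r$, $r\sim R:=Q/p$ and $g_{3-i}(q)=g_{3-i}(r)$. The primitive characters modulo $q$ are the products $\psi\nu$ of primitive characters $\psi$ modulo $p$ and $\nu$ modulo $r$. From $\tau(\psi\nu)=\psi(r)\nu(p)\tau(\psi)\tau(\nu)$ we get
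$$
\varepsilon(\psi\nu)=\theta_{p,\nu}\,\psi(N_\pi r^4)\frac{\tau(\psi)^4}{p^2},
$$
where $|\theta_{p,\nu}|=1$ and $\theta_{p,\nu}$ does not depend on $\psi$. Let $u_r$ be an inverse of $N_\pi r^4$ modulo $p$. Then
$$
\frac1{p-1}\sums_{\psi\bmod p}\varepsilon(\psi\nu)\overline\psi(m)=\frac{\theta_{p,\nu}}{\sqrt p}K_p(u_rm).
$$
The contribution of the prime $p$ is therefore at most
$$
\frac1{\sqrt p}\sum_{\substack{r\sim R\\ p\nmid r}}\frac{g_{3-i}(r)}{\varphi(r)}\sums_{\nu\bmod r}\Big|\sum_{|m|\le X}\alpha(m)K_p(u_rm)\overline\nu(m)\Big| .
$$
By Cauchy--Schwarz, Lemma \ref{le:largesieve} and Proposition \ref{prop:weights}(i), this is
$$
\ll\frac1{\sqrt p}\Big(\sum_{r\sim R}\frac{g_{3-i}(r)^2}{r}\Big)^{1/2}\big(X+R^2\sqrt p\big)^{1/2}\|\alpha\|\ll\big(\sqrt{X/p}+Qp^{-5/4}\big)\|\alpha\| .
$$
Summing over $p\sim P_i$ gives the Proposition. \qed

\section{The weights \& proof of Proposition \ref{prop:weights}}

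(i) Let $\omega_i(n)$ be the number of primes $p\sim P_i$ dividing $n$, and let $A=2^k$. Then $g_i(n)^k\le A^{\omega_i(n)}$, and
$$
\sum_{n\le x}A^{\omega_i(n)}\le x\prod_{p\sim P_i}\Big(1+\frac{A-1}p\Big)\ll_k x .
$$
The bound for $g$ follows by Cauchy--Schwarz.

(ii) Part (i) gives $\langle 1\rangle\ll Q$. For odd $q\sim Q$, the proportion of characters modulo $q$ that are primitive is at least $\prod_{p\mid q}(1-\frac1{p-1})\gg\varphi(q)/q\gg1/\log\LL$. For each pair of primes $p_1\sim P_1$, $p_2\sim P_2$ there are $\gg Q/(p_1p_2)$ integers $r\sim Q/(p_1p_2)$ coprime to $2fN_\pi p_1p_2$. Since $\sum_{p\sim P_i}1/p\gg1/\log\LL$, we obtain $\langle1\rangle\gg Q/(\log\LL)^3$.

(iii) We use the orthogonality relation
\begin{equation}\label{eq:orth}
\sums_{\chi\bmod q}\chi(n)=\mathbf 1_{(n,q)=1}\sum_{\substack{cd=q\\ d\mid n-1}}\mu(c)\varphi(d).
\end{equation}
As $d\mid n-1$ already implies $(n,d)=1$, it gives
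\begin{equation}\label{eq:w}
w(n)=\sum_{c,d\geq1}\beta(c,d)\,\mathbf 1_{(n,c)=1}\,\mathbf 1_{n\equiv1\ (d)},\qquad \beta(c,d):=\mu(c)g(cd)\frac{\varphi(d)}{\varphi(cd)} .
\end{equation}
Here $\beta(c,d)$ vanishes unless $cd\sim Q$, and $\beta(c,d)\ll\LL^2/\varphi(c)$ because $g_i(cd)\ll\LL$. The claim follows from $\sum_{c\sim Q/d}1/\varphi(c)\ll1$. \qed

\section{Roadmap and deduction of Proposition \ref{prop:first}}

For the rest of the paper put
$$
N:=Q^2\LL^{3/4},\qquad y:=\LL^{50},\qquad z:=Q^{1/200},\qquad H:=Q^{1/25}.
$$
Let $\Omega(n)$ be the number of prime factors of $n$ in $(y,z]$, counted with multiplicity, and let $\EE$ be the set of $n\ge1$ with $\Omega(n)=0$. Proposition \ref{prop:first} is obtained by adding the next two estimates.

\begin{proposition}\label{prop:exceptional}
We have
$$
\sum_{n\in\EE,\ n\geq2}\frac{\lambda_\pi(n)}{\sqrt n}W\Big(\frac nN\Big)w(\pm n)\ll Q\LL^{-1/8+o(1)}.
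$$
\end{proposition}

\begin{proposition}\label{prop:reduction}
We have
$$
\sum_{n\notin\EE}\frac{\lambda_\pi(n)}{\sqrt n}W\Big(\frac nN\Big)w(\pm n)\ll Q\LL^{-3}.
$$
\end{proposition}

Proposition \ref{prop:reduction} rests on the following dispersion estimate, in which the coefficients of $\pi$ play no part.

\begin{proposition}\label{prop:dispersion}
Let $\ell,\ell'\le H$ be distinct positive integers and let $Q^2/H\le X\le Q^2$. Then
$$
\sum_{m\in\mathbb Z}V\Big(\frac mX\Big)w(\ell m)w(\ell'm)\ll\frac{Q^{2+o(1)}}{H}.
$$
\end{proposition}

\section{Proposition \ref{prop:exceptional}: Bounding the contribution of sifted integers}

We need an upper bound of sieve type. It follows from the familiar device of inserting a factor $\log n$, as in \cite[Chapter 0]{HT}.

\begin{lemma}\label{le:sieve}
For $Q\le x\le Q^3$ we have
$$
\sum_{n\sim x,\ n\in\EE}|\lambda_\pi(n)|^2\ll x\LL^{-1+o(1)} .
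$$
\end{lemma}

\begin{proof}
Define a multiplicative function $\rho\geq0$ by
$$
\sum_{n\geq1}\frac{\rho(n)}{n^s}=\exp\Big(\sum_p\sum_{k\geq1}\frac{|a_\pi(p^k)|^2}{kp^{ks}}\Big).
$$
Logarithmic differentiation gives
$$
\lambda_\pi(n)\log n=\sum_{\ell m=n}\Lambda(\ell)a_\pi(\ell)\lambda_\pi(m),\qquad \rho(n)\log n=\sum_{\ell m=n}\Lambda(\ell)|a_\pi(\ell)|^2\rho(m).
$$
Since $\sum_{\ell\mid n}\Lambda(\ell)=\log n$, Cauchy--Schwarz and induction on $n$ yield the well-known inequality $|\lambda_\pi(n)|^2\le\rho(n)$. The set $\EE$ contains all divisors of its elements, so the second identity and \eqref{eq:RS} give
$$
\sum_{\substack{n\sim x\\ n\in\EE}}\rho(n)\ll\frac x{\log x}\sum_{\substack{m<2x\\ m\in\EE}}\frac{\rho(m)}m\le\frac x{\log x}\exp\Big(\sum_{\substack{p<2x\\ p\notin(y,z]}}\sum_{k\geq1}\frac{|a_\pi(p^k)|^2}{kp^k}\Big).
$$
By \eqref{eq:LRS} the terms with $k\geq9$ sum to $O(1)$. In the other terms $p^k$ lies in $[2,y^8]$ or in $[z,(2x)^8]$. By \eqref{eq:RS} and partial summation these two ranges contribute $O(\log\log y)$ and $O(1)$ respectively. The exponential is therefore $(\log y)^{O(1)}=\LL^{o(1)}$.
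\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
Let $N_0:=Q^2\LL^{-10}$. By Proposition \ref{prop:weights}(iii), Cauchy--Schwarz and \eqref{eq:RS}, the terms with $2\le n<N_0$ contribute
$$
\ll\LL^2\Big(\sum_{n<N_0}\frac{|\lambda_\pi(n)|^2}n\Big)^{1/2}\Big(\sum_{n\le N_0+1}d_2(n)^2\Big)^{1/2}\ll\LL^4\sqrt{N_0}=Q\LL^{-1}.
$$
For the other terms we insert the definition of $w$, apply Cauchy--Schwarz over the characters and use \eqref{eq:LS}. This bounds their contribution by
$$
\ll\Big(\sum_q\frac{g(q)^2}{q}\Big)^{1/2}\sqrt N\,\Big(\sum_{\substack{N_0\le n\le2N\\ n\in\EE}}\frac{|\lambda_\pi(n)|^2}n\Big)^{1/2}.
$$
The first factor is $O(1)$ by Proposition \ref{prop:weights}(i). The last sum covers $O(\log\LL)$ dyadic intervals, so it is $\ll\LL^{-1+o(1)}$ by Lemma \ref{le:sieve}. Since $\sqrt N=Q\LL^{3/8}$, the Proposition follows.
\end{proof}

\section{Proposition \ref{prop:reduction}: Reduction to the dispersion estimate}

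Newton's identity states that $j\lambda_\pi(p^j)=\sum_{k=1}^ja_\pi(p^k)\lambda_\pi(p^{j-k})$. Apply it at each prime $p\in(y,z]$ dividing $n$, add the results and divide by $\Omega(n)$. This gives
$$
\mathbf 1_{n\notin\EE}\,\lambda_\pi(n)=\sum_{\substack{p^km=n\\ y<p\le z,\ k\geq1}}a_\pi(p^k)\,\frac{\lambda_\pi(m)}{k+\Omega(m)} .
$$
This is a variant of Ramar\'e's identity, which is also used in \cite{RY}. In the present form it requires no coprimality between $p$ and $m$.

The sum in Proposition \ref{prop:reduction} now splits into $O(\LL^2)$ sums
$$
S(k,B):=\sum_{\substack{\ell=p^k\sim B\\ y<p\le z}}\ \sum_{1\le m\le X}\frac{a_\pi(\ell)}{\sqrt\ell}\cdot\frac{\lambda_\pi(m)}{(k+\Omega(m))\sqrt m}\,W\Big(\frac{\ell m}N\Big)w(\pm\ell m),
$$
where $k\ge1$, $y\le B\le 2N$ and $X:=2N/B$. It suffices to show that $S(k,B)\ll Q\LL^{-5}$.

Suppose first that $2B>\sqrt H$. There are at most $z$ values of $\ell$, we have $|a_\pi(\ell)|\le4\sqrt\ell$, and $w(\pm\ell m)\ll Q^{o(1)}$ by Proposition \ref{prop:weights}(iii). Hence \eqref{eq:RS} gives
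$$
S(k,B)\ll zQ^{o(1)}\sqrt X\ll Q^{1-1/200+o(1)} .
$$

Now suppose that $2B\le\sqrt H$, so that $Q^2/H\le X\le Q^2$. We separate the variables in $W(\ell m/N)$ by Mellin inversion on the line $\Re s=1/\LL$, at the cost of a factor $O(\log\LL)$. After absorbing the sign into $m$ we are left with sums
$$
T=\sum_{|m|\le X}\sum_{\ell\sim B}\alpha(m)b(\ell)w(\ell m),
$$
where $\|\alpha\|^2\ll\LL$ and $\|b\|^2\ll1$ by \eqref{eq:RS}. By Cauchy--Schwarz,
$$
|T|^2\ll\LL\sum_{\ell,\ell'\sim B}|b(\ell)b(\ell')|\,\Big|\sum_{m\in\mathbb Z}V\Big(\frac mX\Big)w(\ell m)w(\ell'm)\Big| .
$$
By Proposition \ref{prop:dispersion} the terms with $\ell\neq\ell'$ contribute $\ll BQ^{2+o(1)}/H\ll Q^{2+o(1)}/\sqrt H$. For the terms with $\ell=\ell'$, note that if $Y\geq X$ then
$$
\sum_{|m|\le Y}d_2(|\ell m-1|)^2\ll\sqrt Y\Big(\sum_{n\le2\ell Y}d_2(n)^4\Big)^{1/2}\ll Y\sqrt B\,(\log Y)^{8}.
$$
Proposition \ref{prop:weights}(iii), the decay of $V$ and the bound $B\geq\LL^{50}$ now give
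$$
\sum_{m\in\mathbb Z}V\Big(\frac mX\Big)w(\ell m)^2\ll X\sqrt B\,\LL^{12}\ll\frac{N\LL^{12}}{\sqrt B}\ll Q^2\LL^{-12}.
$$
Therefore $T\ll Q\LL^{-11/2}$, and $S(k,B)\ll Q\LL^{-5}$ as required. \qed

\section{Proposition \ref{prop:dispersion}: Dispersion estimate}

We follow Linnik's dispersion method, as do \cite{Green,FR22,RY}. Those papers need bilinear forms in Kloosterman fractions. For our weights the following classical bound is enough.

\begin{lemma}\label{le:weil}
Let $r\geq1$ and $b$ be integers, and let $\mathcal A\subset[1,T]$ be a finite arithmetic progression of integers. Then, with $\overline t$ denoting the inverse of $t$ modulo $r$,
$$
\sum_{t\in\mathcal A,\ (t,r)=1}e\Big(\frac{b\overline t}r\Big)\ll\Big(\frac Tr+\log2r\Big)d_2(r)\,(b,r)^{1/2}r^{1/2}.
$$
\end{lemma}

\begin{proof}
On detecting the progression with additive characters, the sum becomes an average of sums over an interval, twisted by $e(\theta t)$ for various real $\theta$ and by constants of modulus one. Expand $\mathbf 1_{(t,r)=1}e(b\overline t/r)$ in the characters $e(xt/r)$. The coefficients are Kloosterman sums divided by $r$, so they are at most $d_2(r)(b,r)^{1/2}r^{-1/2}$ by Weil's bound \cite[Corollary 11.12]{IK04}. The remaining geometric series satisfy $\sum_{x\bmod r}|\sum_te((\theta+x/r)t)|\ll T+r\log2r$.
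\end{proof}

For a periodic function $F$ on $\mathbb Z$ with mean value $\mathfrak m(F)$, put
$$
\Delta_Y(F):=\sum_{m\in\mathbb Z}V\Big(\frac mY\Big)F(m)-Y\widehat V(0)\,\mathfrak m(F).
$$
This is linear in $F$. For a single residue class, Poisson summation gives
\begin{equation}\label{eq:poisson}
\Delta_Y\big(\mathbf 1_{m\equiv m_0\ (D)}\big)=\frac YD\sum_{0<|h|<D/Y}\widehat V\Big(\frac{hY}D\Big)e\Big(\frac{hm_0}D\Big)\ll1 .
\end{equation}
From now on $F(m):=w(\ell m)w(\ell'm)$. We have to bound $X\mathfrak m(F)$ and $\Delta_X(F)$.

\subsection{The zero frequency}
If $\chi$ and $\chi'$ are distinct primitive characters, then $\chi\overline{\chi'}$ is non-principal and has mean value zero. Since $w$ is real, it follows that
$$
\mathfrak m(F)=\sum_q\frac{g(q)^2}{q\varphi(q)}\sums_{\chi\bmod q}\chi(\ell)\overline\chi(\ell').
$$
By \eqref{eq:orth} the inner sum is at most $\sum_{d\mid\ell-\ell'}\varphi(d)\le H$ in absolute value. Hence $X\mathfrak m(F)\ll HQ^{1+o(1)}$, which is acceptable.

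\subsection{Reduction to a pair of congruences}
Insert \eqref{eq:w} for both factors of $F$. Detect the condition $(m,cc')=1$ by M\"obius inversion over $k\mid(m,cc')$, and replace $m$ by $km$. We obtain
\begin{equation}\label{eq:expand}
\Delta_X(F)=\sum_{\substack{c,c'\\ (c,\ell)=(c',\ell')=1}}\ \sum_{k\mid cc'}\mu(k)\sum_{d,d'}\beta(c,d)\beta(c',d')\,\Delta_{Y}\big(\mathbf 1_{am\equiv1\ (d)}\mathbf 1_{a'm\equiv1\ (d')}\big),
\end{equation}
where $a:=k\ell$, $a':=k\ell'$ and $Y:=X/k$. The two congruences define either the empty set or one class modulo $[d,d']$. So the last factor is $O(1)$ by \eqref{eq:poisson}. For $1\le C\le H$ we have
$$
\sum_{c\geq C}\sum_d|\beta(c,d)|\ll\LL^2\sum_{C\le c<2Q}\frac{Q}{c\varphi(c)}\ll\frac{Q^{1+o(1)}}C .
$$
Hence the terms of \eqref{eq:expand} with $\max(c,c')>H$ contribute $\ll Q^{2+o(1)}/H$.

In the remaining terms $a$ and $a'$ are distinct and at most $H^3$, and $Q/H\le d<2Q$. The frequencies in \eqref{eq:poisson} satisfy
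$$
0<|h|<\frac{kdd'}X\le\frac{4Q^2}X\le4H .
$$
Fix $c,c',k,d,h$ and a divisor $u$ of $d$, and write $d=uv$. We will find cancellation in the sum over those $d'$ with $(d,d')=u$. These are the integers $d'=ut$ with $(t,v)=1$, and for them $[d,d']=dt$.

\subsection{The non-zero frequencies}
We may assume that $(a,d)=1$ and $a\equiv a'\pmod u$, since otherwise the congruences have no common solution. They then have a common solution $m_0$ exactly when $(t,a')=1$. Thus $t$ runs over the integers coprime to $r:=a'v$.

Choose $m_1$ with $am_1\equiv1\pmod d$, independently of $t$. Then $j:=(a'm_1-1)/u$ is an integer. Write $a'm_0=1+utx$ with $x\in\mathbb Z$. From $m_0\equiv m_1\pmod{uv}$ we get $tx\equiv j\pmod r$, and so
$$
\frac{m_0}{dt}=\frac xr+\frac1{a'dt}\equiv\frac{j\overline t}r+\frac1{a'dt}\pmod1 .
$$
The sum over $d'$ is therefore
\begin{equation}\label{eq:tsum}
\sum_{(t,r)=1}\beta(c',ut)\,\Phi(t)\,e\Big(\frac{hj\overline t}{r}\Big),\qquad \Phi(t):=\frac Y{dt}\widehat V\Big(\frac{hY}{dt}\Big)e\Big(\frac h{a'dt}\Big).
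\end{equation}
We consider its three factors in turn.

By definition, $g$ is the restriction to $[Q,2Q)$ of a sum, over primes $p_1\sim P_1$ and $p_2\sim P_2$, of indicator functions of period $2fN_\pi p_1^2p_2^2$. The ratio $\varphi(ut)/\varphi(c'ut)\le1$ depends only on $t$ modulo $c'$. Hence $t\mapsto\beta(c',ut)$ is a linear combination, with bounded coefficients, of at most $H\LL^{O(1)}$ indicator functions of arithmetic progressions in $[1,2Q/u]$.

The function $\Phi$ has supremum and total variation $O(1)$ on $[1,\infty)$. Indeed $\xi\widehat V(\xi)$ is bounded and has bounded variation, and $|h|/d\le4H^2/Q\le1$.

Finally $auj\equiv a'-a\pmod d$, so $(j,v)$ divides the non-zero integer $a'-a$. This is where we use $\ell\neq\ell'$. It follows that
$$
(hj,r)\le|h|\cdot a'\cdot|a'-a|\le4H^7 .
$$

We also have $r\le2H^3Q$ and $2Q/(ur)\le2Q/d\le2H$. Partial summation and Lemma \ref{le:weil} now show that \eqref{eq:tsum} is
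$$
\ll Q^{o(1)}\cdot H\cdot H\cdot H^{7/2}\cdot(H^3Q)^{1/2}=H^7Q^{1/2+o(1)} .
$$
There are at most $H^3Q^{1+o(1)}$ choices of $c,c',k,d,h,u$. Altogether
$$
\Delta_X(F)\ll\frac{Q^{2+o(1)}}H+H^{10}Q^{3/2+o(1)}\ll\frac{Q^{2+o(1)}}H,
$$
because $H^{11}\le Q^{1/2}$. This proves Proposition \ref{prop:dispersion} and completes the proof of Theorems \ref{thm:nonvanishing} and \ref{thm:main}. \qed

\end{document}
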